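\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\P{{\sf P}}
\def\Cot{{\sf C}}
\def\Wl{{\sf W}}
\def\Ric{{\sf Ric}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\tr{\operatorname{tr}}
\let\s=\sigma
\let\w=\omega
\let\la=\lambda
\let\nd=\nabla
\let\pa=\partial
\let\e=\varepsilon
\newcommand{\nn}[1]{(\ref{#1})}

\begin{document}

\title{Local variational principles for fully nonlinear Yamabe equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branson and Gover showed that, for $3\le k\le n$, the curvature
$\s_k(\P)$ is a conformal gradient only on locally flat conformal
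classes. This leaves open whether the $\s_k$-Yamabe equation has some
other variational principle. We show that it has no local one. Where
the conformal curvature is nonzero, a Lagrangian of any order that is
stationary on an open set of nondegenerate formal solutions is, up to a
divergence, quadratic in the equation. More generally, we determine all
nondegenerate equations in the eigenvalues of the Schouten tensor, and
all conformal classes, for which a nontrivial local action exists.
Outside two explicit families of equations this action is essentially
unique.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\cC$ be a Riemannian conformal class on a manifold $M$ of dimension
$n\ge3$. The {\em $\s_k$-Yamabe problem} of Viaclovsky \cite{V} asks for
a metric in $\cC$ with
\begin{equation}\label{prescribe}
\s_k(\P)=\psi .
\end{equation}
Here $\s_k(\P)$ is the $k^{\rm th}$ elementary symmetric function of the
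eigenvalues of the Schouten tensor, and $\psi$ is a constant or, more
generally, a given smooth function. Whether \nn{prescribe} is
variational has a direct bearing on its analysis. For example, the
existence theorem of Sheng, Trudinger and Wang \cite{STW} for $k\le n/2$
has this as a hypothesis.

If $k\le2$, or if $\cC$ is locally flat, then $\int\w\,\s_k(\P)\,dv_g$
is the first variation of a functional on $\cC$ \cite{V,BV}. Branson and
Gover \cite{BG} proved that, on compact manifolds, there are no other
cases. Their theorem has since been carried over to weighted curvatures
\cite{Case}. Variational substitutes for $\s_k$ have been found
\cite{CF}, and there is a general theory of curvatures that are
conformal gradients \cite{CLY}.

These results concern a curvature {\em quantity}, and do not decide
whether the corresponding {\em equation} is variational. The equation
$\s_2/\s_1=1$, for instance, takes Euler--Lagrange form after
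multiplication by $\s_1$. Nothing in \cite{BG} prevents $\s_k(\P)-\psi$
from becoming an Euler--Lagrange expression once it is multiplied by a
function of the conformal factor and its derivatives, or once a
differential operator is applied to it. This is the multiplier form of
the inverse problem of the calculus of variations. We solve it here for
\nn{prescribe}, and for every nondegenerate relation among the
eigenvalues of $\P$.

Write the metrics of $\cC$ as $g=e^{2u}g_0$, and consider an equation
\begin{equation}\label{general}
\Phi:=f(\P)-\psi=0,
\end{equation}
where $f$ is a smooth $O(n)$-invariant function on an invariant open set
of symmetric matrices. A {\em formal solution} is an infinite jet of
$u$, at a point of $M$, for which $\Phi$ vanishes to infinite order. It
is {\em nondegenerate} if the matrix $F=f'(\P)$ is invertible, as is the
case wherever the equation is elliptic. Let $\cE$ be the space of
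nondegenerate formal solutions. Its topology is generated by open
conditions on finite jets.

By a {\em Lagrangian} we mean a density that depends smoothly on a
finite jet of $u$. It need not be natural or polynomial, and it may be
defined only on an open set of jets. It is an {\em action} on an open
set $\cU\subset\cE$ if its Euler--Lagrange expression vanishes on $\cU$.
Every equation has actions that carry no information, such as
$\Phi^2dv_g$. We call an action {\em trivial} at $z\in\cU$ if, on a
neighbourhood of $z$ in the space of all jets, it is a finite sum
\begin{equation}\label{triv}
\sum s^{IJ}(D_I\Phi)(D_J\Phi)\,dv_g+\mbox{(a divergence)}.
\end{equation}
Here the $D_I$ are iterated total derivatives and the $s^{IJ}$ are
smooth functions of a finite jet. An action that is trivial at no point
of $\cU$ is {\em essential}. In particular, a Lagrangian whose
Euler--Lagrange expression is a nowhere vanishing multiple of $\Phi$ is
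an essential action; see Lemma \ref{reduced}.

\begin{thm}\label{sk}
Let $3\le k\le n$ and $\psi\in C^\infty(M)$. Let $\cU$ be a nonempty
open set of nondegenerate formal solutions of \nn{prescribe}, with image
$U$ in $M$. There is an essential action on $\cU$ if and only if $\cC$
is locally flat on $U$. Moreover, every action is trivial at all jets in
$\cU$ lying over points where the Weyl tensor (the Cotton tensor, if
$n=3$) is nonzero.
\end{thm}

For an invariant polynomial $h$, put
\begin{equation}\label{Lh}
\cL_h:=u\int_0^1\big(h(\P)\,dv\big)_{e^{2su}g_0}\,ds .
\end{equation}
This is the homotopy Lagrangian used in \cite{BV}. If $\s_k(\P)$ is
variational in the sense of \cite{BG}, then $\cL_{\s_k-1}$ is an
essential action for $\s_k(\P)=1$. That equation has nondegenerate
formal solutions over every point. So Theorem \ref{sk} contains the
theorem of Branson and Gover.

Our second result treats an arbitrary $f$. We say that a function is
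{\em $\s$-affine} if it has the form $h=\sum_{k=0}^nc_k\s_k$, with
constant $c_k$ and $\s_0=1$.

\begin{thm}\label{all}
Let $\cU$ be a nonempty connected open set of nondegenerate formal
solutions of $f(\P)=0$, with image $U$ in $M$.
\newline
{\rm(i)} There is an essential action on $\cU$ if and only if $h(\P)=0$
on $\cU$ for some nonzero $\s$-affine function $h=\sum c_k\s_k$, and
either $c_3=\cdots=c_n=0$ or $\cC$ is locally flat on $U$.
\newline
{\rm(ii)} Suppose that this holds, and that $h$ lies neither in the span
of $1,\s_1$ nor in the span of $\s_{n-1},\s_n$. Then every action on
$\cU$ is the sum of a constant multiple of $\cL_h$ and an everywhere
trivial action.
\end{thm}

The ``if'' statements are due to Viaclovsky and Brendle--Viaclovsky
\cite{V,BV}. What is new is the converse in this generality, and the
uniqueness. No compactness is needed, and $\cU$ may be an arbitrarily
small neighbourhood of a single jet.

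The multiplier problem was treated for quasilinear second order
equations, with first order multipliers, by Anderson and Duchamp
\cite{AD}. Bryant, Griffiths and Grossman \cite[Chapter 1]{BGG} give a
criterion for a Monge--Amp\`ere system to arise from a Lagrangian on its
contact manifold. For Lagrangians of arbitrary order, the reduction to
an operator identity on the space of solutions belongs to the general
theory \cite{KV,Kh,FY}; Lemma \ref{reduced} is the version that we need.
The work of this paper lies in solving that identity, which is done in
Section \ref{main}. Uniqueness and examples are in Section \ref{action}.

\section{Background}\label{back}

We use abstract indices, and $\nd$ is the Levi-Civita connection of $g$.
As in \cite{BG}, a bullet denotes the derivative at $\e=0$ along the
curve $e^{2\e\w}g$. Since $\P_{ab}^\bullet=-\nd_a\nd_b\w$, the
linearisation of \nn{general} is
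$$
L\w:=\Phi^\bullet(\w)=-F^{ab}\nd_a\nd_b\w-2F^{ab}\P_{ab}\,\w .
$$
Formal adjoints, and the Euler--Lagrange expression $E$ of a Lagrangian,
are taken with respect to $dv_g$. We use two standard facts
\cite[Chapters 4 and 5]{O}. Locally, a density is an Euler--Lagrange
density if and only if its linearisation is formally self-adjoint (the
Helmholtz condition). A Lagrangian with $E\equiv0$ is locally a
divergence.

Let $J^r$ be the space of $r$-jets of $u$, and write $y=(x,u,du)$ for a
point of $J^1$. We refer tensors to the $g$-orthonormal frame obtained
by rescaling a local $g_0$-orthonormal frame, and write $A$ for the
matrix of $\P$. Then $(y,A)$ are coordinates on $J^2$. For $r\ge3$ the
symmetrisation of $\nd^{r-2}\P$ is a fibre coordinate for
$J^r\to J^{r-1}$. We discard once and for all the matrices at which $F$
is singular. The functions $D_I\Phi$ with $|I|\le r-2$ are then
independent, and cut out a submanifold $\cE^r\subset J^r$. For fixed
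$y$, the matrix $A$ ranges over the hypersurface
$\Sigma=\{f=\psi(x)\}$. For $r\ge3$, the map $\cE^r\to\cE^{r-1}$ is an
affine bundle, modelled on the symmetric $r$-tensors annihilated by
contraction with $F^{ab}$. The inverse limit is $\cE$. A function on
$\cE$ has {\em jet order} $r$ if it is pulled back from $\cE^r$.

If a tensor $\gamma$ depends only on $y$, then $\nd\gamma$ is affine in
$\P$. More precisely, for any constant $t$ we have
\begin{equation}\label{first}
\nd_c\gamma=w_c+(\P_{cd}-tg_{cd})v^d ,
\end{equation}
where the tensors $v,w$ depend only on $y$. This holds for all metrics
with $1$-jet in the domain of $\gamma$, whether or not they are
solutions.

The Cotton tensor $\Cot_{abc}=\nd_c\P_{ab}-\nd_b\P_{ac}$ is trace-free
and has no totally skew part. Hence it is zero as soon as
$\Cot(X,X,\cdot)=0$ for all $X$. Under a conformal change it is altered
by the contraction of $du$ with the Weyl tensor $\Wl$, so it depends
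only on $y$. If $\Cot$ vanishes on an open subset of $J^1$, then varying
$du$ shows that $\Wl$ vanishes too. Thus $\cC$ is locally flat on the
underlying open subset of $M$. This last observation is taken from
\cite{BG}.

Call a symmetric matrix {\em simple} if its eigenvalues $\la_i$ are
distinct. The other matrices form a closed set, stratified according to
multiplicities by submanifolds of codimension at least two. By
invariance $F(A)$ is scalar on each eigenspace of $A$, so it is tangent
to the stratum through $A$. Therefore $\Sigma$ is transverse to the
strata. It follows that the jets with $\P$ simple form a dense open
subset $\cU'$ of any open $\cU\subset\cE$, and that $\cU'$ is connected
if $\cU$ is. On simple matrices $f$ is a smooth function
$\phi(\s_1,\dots,\s_n)$, and $(\s_1,\dots,\s_n)$ maps the simple part of
$\Sigma$ submersively onto a hypersurface in $\bbR^n$. In particular,
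two $\s$-affine functions that vanish on the same open piece of $\Sigma$
are linearly dependent.

Let $e_{ij}$ be the matrix units and, for $i\ne j$, put
$H_{ij}=e_{ij}+e_{ji}$ and $\Omega_{ij}=e_{ij}-e_{ji}$. If $A$ is simple
and diagonal, then $[\Omega_{ij},A]=(\la_j-\la_i)H_{ij}$, so $H_{ij}$ is
tangent to $\Sigma$. An $O(n)$-equivariant symmetric matrix function $G$
is diagonal at such an $A$, with entries $G_i$ say, and
\begin{equation}\label{equiv}
\pa_{H_{ij}}G=\frac{G_i-G_j}{\la_i-\la_j}\,H_{ij}.
\end{equation}
Here $\pa_H$ is the derivative with respect to $A$ in the direction $H$.

Suppose that $f=h$ is $\s$-affine, and let subscripts on $h$ denote
derivatives in the eigenvalues. Then $h_{ii}=0$ and
$h_i-h_j=(\la_j-\la_i)h_{ij}$. So \nn{equiv} gives, in an orthonormal
eigenframe of a simple $\P$,
\begin{equation}\label{div}
\sum_j\nd_jF_{ji}=\sum_{j\ne i}h_{ij}\,(\nd_i\P_{jj}-\nd_j\P_{ji})
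=\sum_{j\ne i}h_{ij}\,\Cot_{jji}.
\end{equation}
If $\cC$ is locally flat, or if $c_3=\cdots=c_n=0$, the right side is
zero. By continuity $F$ is then divergence-free for all metrics in
$\cC$, so the Helmholtz condition holds and $\cL_h$ has Euler--Lagrange
expression $h(\P)$.

Returning to general $f$, we identify symmetric contravariant tensors
with polynomials in a covector $\xi$. The complex characteristic cone
$$
N=\{\xi\in\bbC^n\mid F(\xi,\xi)=0\}
$$
is irreducible, since $n\ge3$, and its ideal is generated by
$F(\xi,\xi)$. Every homogeneous polynomial is uniquely the sum of a
multiple of $F(\xi,\xi)$ and a polynomial that is {\em $F$-trace-free},
meaning trace-free with respect to $F^{-1}$. So an $F$-trace-free
polynomial that vanishes on $N$ is zero. Dually, for $r\geq 2$ the
tensor powers $\eta^r$ with $\eta\in N$ span the complexified tangent
spaces to the fibres of $\cE^r\to J^{r-1}$.

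In the next lemma, operators are linear differential operators whose
coefficients are functions of finite jet order on $\cU$.

\begin{lem}\label{reduced}
Let $\cL$ be an action on $\cU$, and let $\cJ\w=E^\bullet(\w)$ be its
Jacobi operator on $\cU$.
\newline
{\rm(i)} There are unique operators $T$ and
$B=\sum_j\beta_j^{a_1\cdots a_j}\nd_{a_1}\cdots\nd_{a_j}$, with each
$\beta_j$ symmetric and $F$-trace-free, such that $\cJ=L^*(TL+B)$.
Locally, $L^*B$ has $L$ as a right factor.
\newline
{\rm(ii)} The operator $B$ is linear in $\cL$. If $E=\mu\Phi$ then
$B=\mu$. Replacing $\Phi$ by $\nu\Phi$, with $\nu$ nowhere zero,
replaces $B$ by $\nu^{-1}B$.
\newline
{\rm(iii)} The action is trivial at $z$ if and only if $B=0$ near $z$.
\end{lem}

{\bf Proof}: By Hadamard's lemma we have locally $E=\Lambda(\Phi)$, for
some total differential operator $\Lambda$. Thus $\cJ=\Lambda L$ on
$\cU$. As $E$ vanishes on $\cU$, the Helmholtz condition gives
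$\cJ=\cJ^*=L^*\Lambda^*$. Removing traces, from the top order downwards,
we write $\Lambda^*=TL+B$. Then $L^*B=(\Lambda-L^*T)L$. Principal
symbols show that composition with $L^*$ is injective, and that $TL+B=0$
forces $T=B=0$. This proves (i), and (ii) follows from the uniqueness.

The Jacobi operator of \nn{triv} has the form $L^*TL$, so a trivial
action has $B=0$. Conversely, suppose that $B=0$ near $z$. Choose
coordinates $(x',\tau)$ with $F(d\tau,d\tau)\neq0$ at $z$, and use them
to trivialise densities. Call $x$ and the $x'$-derivatives of $u$ and
$u_\tau$, of all orders $\ge 0$, the {\em Cauchy data}. Near $z$, the
function $\Phi$ is a nonvanishing multiple of $u_{\tau\tau}-G$, with $G$
a function of the Cauchy data. The Cauchy data and the total derivatives
of $u_{\tau\tau}-G$ are coordinates on jet space. Expand $\cL$ to first
order in the latter coordinates and integrate by parts. Modulo terms of
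the form \nn{triv}, which do not affect $B$, we obtain
$$
\cL=a+b\,u_{\tau\tau},
$$
with $a,b$ functions of the Cauchy data.

Let $\ell$ be the linearisation of $b$ with respect to $u_\tau$; it is a
differential operator in $x'$. The Euler--Lagrange density is
$(\ell-\ell^*)u_{\tau\tau\tau}$, plus terms in which $u$ carries at most
two $\tau$-derivatives. So $\cJ$ has order at most three in $\pa_\tau$.
But $L^*TL$ has order at least four in $\pa_\tau$ unless $T=0$. Hence
$\cJ=0$ on $\cE$ near $z$. The Cauchy data are unconstrained on $\cE$,
so $\ell=\ell^*$ identically.

By the Helmholtz theorem in the variables $x'$, with $u$ and $\tau$ as
parameters, $b$ is the variational derivative with respect to $u_\tau$
of some function $\Psi$ of the Cauchy data. Subtracting $D_\tau\Psi$ and
a divergence in $x'$ from $\cL$, we may assume that $b=0$. Now $E$ is
affine in $u_{\tau\tau}$ and its $x'$-derivatives, with coefficients
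depending on the Cauchy data. Since both $\cJ$ and $E$ vanish on $\cE$,
all these coefficients are zero. So $E\equiv0$ near $z$, and $\cL$ is a
divergence there.$\qquad\square$

\medskip

Fix an action. We say that a nonempty open set $\cV\subset\cU'$ is {\em
of type $m$} if, on $\cV$, the operator $B$ has order $m$ and its symbol
$\beta=\beta_m$ is nowhere zero. Every open set on which $B\not\equiv0$
contains a set of type $m$, for some $m\ge0$. Below, $\xi\eta$ is the
symmetrised tensor product, $f''$ is the second derivative of $f$ at
$A$, and $\beta'(\xi)$ is the gradient of $\beta$ in $\xi$.

\begin{lem}\label{symbol}
On a set of type $m$ we have, for all $\xi\in N$,
\begin{equation}\label{transport}
2F^{ab}\xi_a(\nd_b\beta)(\xi)
-(\nd_cF^{ab})\xi_a\xi_b\frac{\pa\beta}{\pa\xi_c}
+2(\nd_aF^{ab})\xi_b\,\beta(\xi)=0 .
\end{equation}
Locally $\beta$ depends only on $(y,A)$, and for all $\xi,\eta\in N$,
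\begin{equation}\label{crux}
2F(\xi,\eta)\,\pa_{\eta^2}\beta(\xi)
-f''(\xi^2,\eta^2)\,\beta'(\xi)\cdot\eta
+2f''(\xi\eta,\eta^2)\,\beta(\xi)=0 .
\end{equation}
\end{lem}

{\bf Proof}: Up to a term of order zero, $L^*-L=-2(\nd_aF^{ab})\nd_b$.
Hence
$$
L^*B-BL=[L,B]+(L^*-L)B
$$
has order at most $m+1$, and its symbol of that degree is minus the left
side of \nn{transport}. By Lemma \ref{reduced} this operator has $L$ as
a right factor, so the symbol vanishes on $N$.

Suppose that $\beta$ has jet order $r\ge3$. Differentiate \nn{transport}
along the fibre of $\cE^{r+1}\to\cE^r$, in the direction $\eta^{r+1}$.
Only the first term contributes, and it gives
$F(\xi,\eta)\,\pa_{\eta^r}\beta(\xi)=0$. Since $N\times N$ is
irreducible, $\pa_{\eta^r}\beta$ vanishes on $N$. It is $F$-trace-free,
so it is zero. Thus locally $\beta$ has jet order $r-1$, and by
induction it has jet order two. Finally, \nn{crux} is the derivative of
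\nn{transport} when $\nd\P$ is varied by $\eta^3$.$\qquad\square$

\medskip

Equation \nn{transport} is a twisted conformal Killing tensor equation
for the metric $F^{-1}$. It arises in the same way as for symmetries of
the Laplacian \cite{E}. Its strength here is that it must hold on an
open set of solutions.

\subsection{The main constructions}\label{main}

The $\s_k$ are affine along lines of rank one. So a $\s$-affine function
satisfies $h''(\eta^2,\eta^2)=0$ for all $\eta$, and by differentiation
\begin{equation}\label{rankone}
h''(\xi\eta,\eta^2)=0\qquad\mbox{for all }\xi,\eta .
\end{equation}
We start with the case $m=0$. It already shows that no integrating
factor can make \nn{prescribe} variational when $k\ge 3$ and $\cC$ is
curved. It also illustrates the method, which is to fix $y$ and move $A$
within $\Sigma$.

\begin{propo}\label{zero}
Let $f=h=\sum c_k\s_k$, and let $\cV$ be of type $0$. Then $\beta$ is
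locally constant. If $c_k\ne0$ for some $k\geq3$, then $\Cot=0$ on
$\cV$.
\end{propo}

{\bf Proof}: By \nn{crux} and \nn{rankone} we have $\pa_{\eta^2}\beta=0$
for $\eta\in N$, so locally $\beta$ depends only on $y$. Write
$\nd\log|\beta|=w+\P v$ as in \nn{first}, and fix $y$. Then
\nn{transport} and \nn{div} give
\begin{equation}\label{frame}
h_i(\la)\big(w(e_i)+\la_iv(e_i)\big)
+\sum_{j\ne i}h_{ij}(\la)\,\Cot(e_j,e_j,e_i)=0 .
\end{equation}
Here $\la$ ranges over an open subset of a level set of $h$ and,
independently, the eigenframe $(e_i)$ ranges over an open set of
orthonormal frames. The tensors $v$, $w$ and $\Cot$ stay fixed. No $h_i$
vanishes, so any $n-1$ of the $\la_i$ are local coordinates on the level
set.

Take $i=1$ and rotate $e_2,e_3$ in their plane. Differentiating
\nn{frame}, we find
$$
(\la_3-\la_2)\,h_{123}\,\big(\Cot(e_2,e_3,e_1)+\Cot(e_3,e_2,e_1)\big)=0.
$$
Suppose that $c_k\ne0$ for some $k\ge3$. Then
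$h_{123}=\sum_{k\ge3}c_k\s_{k-3}(\la_4,\dots,\la_n)$ is a nonzero
polynomial. So the last factor vanishes on an open set of frames, and
hence, by analyticity and a change of sign, on all frames. Thus for each
unit vector $Z$ the quadratic form $\Cot(X,X,Z)$ on $Z^\perp$ is a
multiple of $|X|^2$. Its trace is zero, so it vanishes. As also
$\Cot(X,X,X)=0$, we get $\Cot(X,X,\cdot)=0$ for all $X$, and so
$\Cot=0$.

In every case, therefore, the sum in \nn{frame} is zero. Varying $\la_i$
gives $v=w=0$. The vanishing of $v$ says that $\beta$ is independent of
$du$. That of $w$ then says that $\pa_x\beta+(\pa_u\beta)\,du=0$ for an
open set of values of $du$. So $\beta$ is locally
constant.$\qquad\square$

\medskip

For $m\ge1$ we shall need to divide by $F(\xi,\eta)$ in \nn{crux}.

\begin{lem}\label{divide}
Let $a,p$ be polynomials in $(\xi,\eta)$, and suppose that $a(\xi,\xi)$
is not identically zero on $N$. If $F(\xi,\eta)$ divides $ap$ in the
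coordinate ring of $N\times N$, then it divides $p$ there.
\end{lem}

{\bf Proof}: The polynomials $F(\xi,\xi)$, $F(\eta,\eta)$ and
$F(\xi,\eta)$ generate an ideal of height three. By Macaulay's
unmixedness theorem \cite[\S17]{M} it has no embedded primes. So it is
enough to show that $a$ vanishes identically on no irreducible component
of the zero set. Each component is preserved by the connected group
$GL_2(\bbC)$, acting on pairs $(\xi,\eta)$. Being closed, it is
preserved by all $2\times2$ matrices. It has dimension $2n-3>0$, so it
contains a pair $(\xi,\xi)$ with $\xi\ne0$. It is also preserved by the
connected group $SO(F,\bbC)$, which is transitive on $N\setminus\{0\}$.
Hence it contains the whole diagonal of $N\times N$.$\qquad\square$

\medskip

Next we show that the equation must be $\s$-affine. The condition in the
following proposition is the complete exceptionality of Lax and Boillat,
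which is known to characterise Monge--Amp\`ere equations; see
\cite{GMM}. Without the $O(n)$-invariance the proposition would be false
for $m=2$.

\begin{propo}\label{linear}
For arbitrary $f$, on a set of any type $m$, the quartic
$q(\xi)=f''(\xi^2,\xi^2)$ vanishes on $N$. Equivalently, the image of
$\Sigma$ under $(\s_1,\dots,\s_n)$ has zero second fundamental form at
the corresponding points.
\end{propo}

{\bf Proof}: Write $f=\phi(\s_1,\dots,\s_n)$ and
$s_k=\pa_{\xi^2}\s_k$. Then $F(\xi,\xi)=\phi'(s)$ and, by \nn{rankone},
$q(\xi)=\phi''(s,s)$. For $A$ diagonal,
$s_k=\sum_i(\pa\s_k/\pa\la_i)\xi_i^2$. Since $A$ is simple, the map
$\xi\mapsto s$ is onto $\bbC^n$. This proves the equivalence.

Setting $\eta=\xi$ in \nn{crux} gives $(2-m)q\beta=0$ on $N$, which
settles every case but $m=2$. So let $m=2$ and fix $y$. Suppose, for a
contradiction, that $q|_N\ne0$ at some $A$, and hence on an open subset
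of $\Sigma$. We regard $\beta$ also as a symmetric bilinear form.

Differentiate \nn{crux} in $\eta$ at $\eta=\xi$, in a direction $\zeta$
tangent to $N$. As $F(\xi,\zeta)=0$, the result is
$$
\tfrac12\,\beta(\xi)\,q'(\xi)\cdot\zeta-q(\xi)\,\beta'(\xi)\cdot\zeta=0 .
$$
So $q/\beta^2$ is constant on $N\setminus\{\beta=0\}$. That is,
$q(\xi)=\e\beta(\xi)^2+\rho(\xi)F(\xi,\xi)$, where $\e=\e(A)\ne0$ and
$\rho$ is quadratic. For $\eta\in N$ it follows that
$$
f''(\xi\eta,\eta^2)=\tfrac14q'(\eta)\cdot\xi
=\e\beta(\eta)\beta(\xi,\eta)+\tfrac12\rho(\eta)F(\xi,\eta).
$$
Thus \nn{crux} becomes
$$
F(\xi,\eta)\big[\pa_{\eta^2}\beta(\xi)+\tfrac12\rho(\eta)\beta(\xi)\big]
=\beta(\xi,\eta)\big[f''(\xi^2,\eta^2)-\e\beta(\xi)\beta(\eta)\big].
$$
By Lemma \ref{divide} there is a bilinear form $S$ such that, on
$N\times N$,
\begin{align*}
f''(\xi^2,\eta^2)+2S(\xi,\eta)F(\xi,\eta)&=\e\beta(\eta)\beta(\xi),\\
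\pa_{\eta^2}\beta(\xi)+2S(\xi,\eta)\beta(\xi,\eta)
&=-\tfrac12\rho(\eta)\beta(\xi).
\end{align*}
The first equation determines $S$, which is therefore real and
symmetric. Let $\Pi$ be the plane of symmetric matrices spanned by $F$
and $\beta$. The $\eta^2$ span the complexified tangent space of
$\Sigma$. So the two equations imply that
\begin{equation}\label{pencil}
\pa_HG+SHG+GHS\in\Pi
\end{equation}
for every $H$ tangent to $\Sigma$ and every section $G$ of $\Pi$.

Now $q|_N$ determines both the line $\bbR\beta$ and the product
$\e\beta\otimes\beta$. Hence $\bbR\beta$, $\Pi$ and $S$ are
$O(n)$-equivariant functions of $A$. Take $A$ diagonal. Invariance under
changes of sign of the coordinates shows that $S$ is diagonal, and that
$\beta$ is either diagonal or a multiple of a single $H_{ij}$. Apply
\nn{pencil} along the orbit generated by $\Omega_{ij}$, to the section
obtained by rotating a given $G\in\Pi$. This gives $KG+GK^{\sf T}\in\Pi$,
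where
$$
K=\Omega_{ij}+S[\Omega_{ij},A]=p_{ij}e_{ij}-p_{ji}e_{ji},\qquad
p_{ij}=1+S_i(\la_j-\la_i).
$$
Since $A$ is simple, for each $i$ there is at most one $j$ with
$p_{ij}=0$.

If $\beta$ is a multiple of $H_{12}$, say, take $G=H_{12}$. The pairs
$(i,j)=(1,3)$ and $(2,3)$ give $p_{31}H_{23}\in\Pi$ and
$p_{32}H_{13}\in\Pi$. So $p_{31}=p_{32}=0$, which is impossible.

If $\beta$ is diagonal then so is every $G\in\Pi$, and we get
$p_{ij}G_j=p_{ji}G_i$. Hence $p_{ij}=0$ whenever the $i^{\rm th}$ and
$j^{\rm th}$ entries of the diagonal matrix $F^{-1}\beta$ differ. These
entries are not all equal and $n\ge3$, so one of them differs from at
least two others. This is again impossible.$\qquad\square$

\medskip

Among the $\s$-affine equations, very few allow $B$ to have positive
order.

\begin{lem}\label{structure}
Let $f=h$ be $\s$-affine, and let $\cV$ be of type $m\ge1$. Fix a
$1$-jet $y$ occurring in $\cV$. Then, on a nonempty open subset of the
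corresponding part of $\Sigma$, one of the following holds.
\newline
{\rm(a)} The function $\s_1$ is constant.
\newline
{\rm(b)} For some constant $t$, the matrix $S=(A-t)^{-1}$ exists and has
constant trace. Also $F$ is a multiple of $S^2$, and on $N\times N$
\begin{equation}\label{Sdef}
h''(\xi^2,\eta^2)=-2F(\xi,\eta)S(\xi,\eta).
\end{equation}
\end{lem}

{\bf Proof}: The last term of \nn{crux} is zero, by \nn{rankone}. Since
$\beta'(\xi)\cdot\xi=m\beta(\xi)$, Lemma \ref{divide} gives a bilinear
form $S$ satisfying \nn{Sdef}. It is the unique solution of this linear
equation, so it is real, symmetric, smooth in $A$ and equivariant. For a
vector field $H$ on $\Sigma$ put
$$
\cD_H=\pa_H+(HS\xi)\cdot\pa_\xi .
$$
This is a derivation on polynomials in $\xi$ with coefficients depending
on $A$. Equations \nn{Sdef} and \nn{crux}, extended linearly from
$H=\eta^2$, say that
\begin{equation}\label{parallel}
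\cD_H\big(F(\xi,\xi)\big)\equiv0,\qquad \cD_H\beta\equiv0
\qquad\mbox{modulo }F(\xi,\xi).
\end{equation}
The same congruences then hold for the derivation
\begin{equation}\label{curv}
[\cD_H,\cD_K]-\cD_{[H,K]}
=\big((K\Theta(H)-H\Theta(K))\xi\big)\cdot\pa_\xi,
\end{equation}
where $\Theta(H):=\pa_HS+SHS$ and $[H,K]$ is the Lie bracket of vector
fields. We claim that $\Theta=0$.

Take $A$ diagonal. By \nn{equiv},
$$
\Theta(H_{ij})=\theta_{ij}H_{ij},\qquad
\theta_{ij}=\frac{S_i-S_j}{\la_i-\la_j}+S_iS_j .
$$
For distinct $i,j,l$, with $H=H_{ij}$ and $K=H_{jl}$, the derivation
\nn{curv} is $\theta_{ij}\xi_i\pa_{\xi_l}-\theta_{jl}\xi_l\pa_{\xi_i}$.
Applying it to $F(\xi,\xi)$ gives $\theta_{ij}F_l=\theta_{jl}F_i$. Hence
$\theta_{ij}=\kappa F_iF_j$, with $\kappa$ independent of $i$ and $j$.
If $\kappa\ne0$, these derivations span the Lie algebra of $SO(F,\bbC)$.
Then $\beta$ is constant on $N\setminus\{0\}$, which is impossible as
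$m\ge1$ and $\beta\ne0$. So all the $\theta_{ij}$ vanish.

If $H$ is diagonal and tangent to $\Sigma$, then $\Theta(H)$ is
diagonal, with entries $\Theta_i$ say. Take $K=H_{ij}$ in \nn{curv} and
apply the result to $F(\xi,\xi)$. We get $\Theta_i/F_i+\Theta_j/F_j=0$
for all $i\ne j$. Since $n\geq3$, this forces $\Theta(H)=0$, and the
claim is proved.

The equations $\theta_{ij}=0$ show that either $S=0$, or $S$ is
invertible and $\la_i-1/S_i$ is a number $t$ independent of $i$. So on a
nonempty connected open set we have either $S\equiv0$ or $S^{-1}=A-t$.
In the second case $\Theta=0$ reads $\pa_H(S^{-1})=H$, and so $t$ is
constant. Finally, the first part of \nn{parallel} with $H=H_{ij}$ gives
$$
\frac{F_i-F_j}{\la_i-\la_j}+S_iF_j+S_jF_i=0 .
$$
If $S\equiv0$, then $F$ is scalar and we have (a). Otherwise this says
that $(\la_i-t)^2F_i$ is independent of $i$. Thus $F$ is a multiple of
$S^2$, which is the gradient of $-\tr(A-t)^{-1}$, and we have
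(b).$\qquad\square$

\begin{propo}\label{positive}
Let $\Phi=h(\P)$ with $h$ a $\s$-affine function, and let $\cV$ be of
type $m\ge1$. Then either $h$ is in the span of $1,\s_1$, or $h$ is in
the span of $\s_{n-1},\s_n$ and $\Cot=0$ on a nonempty open subset of
$\cV$.
\end{propo}

{\bf Proof}: Case (a) of Lemma \ref{structure} gives the first
alternative. Assume case (b), with $\tr S=c$. The conclusions of that
case do not involve $y$, so after shrinking $\cV$ they hold throughout
it, and hence so does \nn{parallel}. After multiplication by a constant,
\begin{equation}\label{hb}
h=c\det(A-t)-\s_{n-1}(A-t)=\det(A-t)\,(c-\tr S).
\end{equation}
Put $X=S\xi$ and $\gamma(X)=\beta(\xi)$. Then $N$ becomes the cone
$X\cdot X=0$, and $\gamma$ is trace-free with respect to $g$. Also
$(\pa_H\gamma)(X)=\cD_H\beta(\xi)$, which vanishes on this cone. So
$\pa_H\gamma=0$, and locally $\gamma$ depends only on $y$.

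We now use $c-\tr S$ as the defining function. Then $F=S^2$ and, by
Lemma \ref{reduced}(ii), the symbol is $\beta=\det(A-t)\,\gamma(X)$. Put
$Y=F\xi=SX$. Equation \nn{transport} reads
$\cX\beta+(\nd_aF^{ab})\xi_b\,\beta=0$, where $\cX$ is the derivation
that acts on tensors as $\nd_Y$ and on $\xi$ by
$\cX\xi_c=-\frac12(\nd_cF)(\xi,\xi)$. From $\nd S=-S(\nd\P)S$ we compute
\begin{align*}
\cX\xi_c&=(\nd_c\P_{ab})X^aY^b,\\
\cX X^d&=S^{dc}\,\Cot_{abc}X^aY^b,\\
\cX\log|\det(A-t)|&=S^{ab}(\nd_c\P_{ab})Y^c,\\
(\nd_aF^{ab})\xi_b&=-S^{ab}(\nd_b\P_{ac})Y^c-(S^2)^{ab}(\nd_b\P_{ac})X^c .
\end{align*}
On $\cE$ we also have $(S^2)^{ab}\nd_c\P_{ab}=0$. Combining these with
\nn{first}, we obtain, for every null vector $X$,
\begin{multline}\label{quad}
v(X)\cdot X+w(X)\cdot SX+\Cot\big(X,SX,S\gamma'(X)\big)\\
+\gamma(X)\big[S^{ab}\Cot_{abc}(SX)^c+(S^2)^{ab}\Cot_{abc}X^c\big]=0 .
\end{multline}

Fix $y$ and $X$. Then \nn{quad} is a polynomial identity in $S$, valid
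on an open subset of the hyperplane $\tr S=c$. So its quadratic part
vanishes for every complex trace-free symmetric matrix $S$. Take
$S=XX^{\sf T}+ZZ^{\sf T}$, with $Z$ null. The two terms in the square
bracket are then $(X\cdot Z)\,\Cot(X,X,Z)$ and its negative. What
remains is
$$
m\,\gamma(X)\,(X\cdot Z)\,\Cot(X,Z,X)=0 .
$$
Hence $\Cot(X,X,Z)=0$ for all null $X$ and $Z$, and so for null $X$ and
arbitrary $Z$. Since $\Cot$ is trace-free, it follows that $\Cot=0$.
This holds for an open set of $y$, so $\cC$ is locally flat on the image
of $\cV$.

It remains to show that $t=0$. Now \nn{quad} gives $w(X)\cdot SX=0$ for
all trace-free $S$. So the symmetric product of $w(X)$ and $X$ is a
multiple of the identity. It has rank at most two, and is therefore
zero. Thus each $w_c$ vanishes on the null cone. Like $\gamma$ it is
trace-free, so $w=0$. In conformally Euclidean coordinates, the metric
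$(a+b\cdot x+e|x|^2)^{-2}|dx|^2$ has constant sectional curvature
$4ae-|b|^2$. Choose $a$ and $b$ so that its $1$-jet at the origin is
$y$, and choose $e$ so that $\P=tg$. By \nn{first}, $\gamma$ is parallel
for this metric. If $t\neq0$, the Ricci identity makes $\gamma$
invariant under rotations. That is impossible for a nonzero trace-free
symmetric tensor of rank $m\ge1$. So $t=0$, and \nn{hb} gives
$h=c\,\s_n-\s_{n-1}$.$\qquad\square$

\medskip

{\bf Proof of Theorem \ref{all}(i)}: Suppose that $h$ is as stated. By
\nn{div}, the Lagrangian $\cL_h$ has Euler--Lagrange expression $h(\P)$
over $U$. Near the relevant part of $\Sigma$ we have $h=\nu f$ with
$\nu$ smooth, so $\cL_h$ is an action with $B=\nu$. The $d\s_k$ are
independent at simple matrices, so $\nu\ne0$ on the dense set $\cU'$. By
Lemma \ref{reduced}, the action is essential.

Conversely, suppose that there is an essential action. Then every
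nonempty open subset of $\cU$ contains a set of some type $m$. The image
of $\cU'$ under $(\s_1,\dots,\s_n)$ is a connected hypersurface in
$\bbR^n$. By Proposition \ref{linear} and continuity, its second
fundamental form is zero. So it lies in a hyperplane, and this gives a
nonzero $\s$-affine $h$ with $h(\P)=0$ on $\cU'$, and hence on $\cU$.

On $\cU'$ we may use $h$ as the defining function. Suppose that
$c_k\ne0$ for some $k\ge3$. By Propositions \ref{zero} and
\ref{positive}, $\Cot$ vanishes on a dense subset of $\cU$, and so on
all of $\cU$. The image of $\cU$ in $J^1$ is open, so $\cC$ is locally
flat on $U$.$\qquad\square$

\medskip

{\bf Proof of Theorem \ref{sk}}: If $\cC$ is locally flat on $U$, then
$\cL_{\s_k}-\frac1n\psi\,dv_g$ is an action with $B=1$.

For the other statements, take any action and any set $\cV$ of type $m$.
We claim that $\Cot=0$ on a nonempty open subset of $\cV$. For $m=0$
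this is Proposition \ref{zero}. Let $m\ge1$, and apply Lemma
\ref{structure} at any $1$-jet $y$ occurring in $\cV$, with base point
$x$. As $k\ge3$ we are in case (b), and $\s_k-\psi(x)$ is a nonzero
multiple of $c\det(A-t)-\s_{n-1}(A-t)$. If $t\ne0$, the coefficient of
$\s_j$ in the latter function is
$$
-(-t)^{n-j-1}(ct+n-j),\qquad 0\le j\le n .
$$
At least $n\ge3$ of these are nonzero, whereas $\s_k-\psi(x)$ has at
most two terms. So $t=0$, and comparison of constant terms gives
$\psi(x)=0$. Thus $\psi$ vanishes on the image of $\cV$, and Proposition
\ref{positive} proves the claim.

If the action is not trivial at $z$, then by Lemma \ref{reduced} every
neighbourhood of $z$ contains a set of some type $m$. By the claim, the
base point of $z$ is a limit of points near which $\cC$ is locally flat.
So $\Wl$ and $\Cot$ vanish there. This is the last statement of the
theorem. For an essential action it applies at every point of $U$, so
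$\cC$ is locally flat on $U$.$\qquad\square$

\subsection{Uniqueness of the action, and some examples}\label{action}

The same propositions determine all the actions.

\medskip

{\bf Proof of Theorem \ref{all}(ii)}: Let $\cL$ be an action, and use
$h$ as the defining function on the connected set $\cU'$. By Proposition
\ref{positive} there is no set of type $m\ge1$. So $B$ is multiplication
by a function $\mu$ on $\cU'$. By Proposition \ref{zero}, each set
$\{\mu=a\}$ with $a\ne0$ is open as well as closed. Hence $\mu$ is
constant. The operator $B$ of the action $\cL-\mu\cL_h$ vanishes on
$\cU'$. Computed with the original defining function, it therefore
vanishes on all of $\cU$, by continuity. Now apply Lemma
\ref{reduced}(iii).$\qquad\square$

\medskip

Some exception in (ii) is necessary. On Euclidean space, $\s_1(\P)=0$ is
the Laplace equation for $\varphi=e^{(n-2)u/2}$. For every $j\ge0$ the
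Lagrangian $|d(\pa_1^j\varphi)|^2dx$ is then an action, and its operator
$B$ has order $2j$. We do not list all the actions for the two excluded
families. Part (i) applies to them without change.

We close with three applications of Theorem \ref{all}(i), each on an
arbitrary nonempty connected open set of nondegenerate formal solutions.

The quotient equation $\s_k(\P)=c\,\s_l(\P)$, with $0\le l<k\le n$, has
an essential action exactly when $k\le2$ or $\cC$ is locally flat on
$U$.

For the equation $\sum\arctan\la_i(\P)=\vartheta$ we have
$$
h=\cos\vartheta\,(\s_1-\s_3+\cdots)-\sin\vartheta\,(1-\s_2+\s_4-\cdots).
$$
If $n=3$ and $\cos\vartheta=0$, there is an essential action in every
conformal class. In all other cases there is one exactly when $\cC$ is
locally flat on $U$.

Finally, for $\det\Ric=c\ne0$ every action is trivial, even on the round
sphere. Indeed, the polynomial $\prod_i\big((n-2)\la_i+\s_1\big)-c$ is
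irreducible over $\bbC$, since an invertible linear substitution turns
it into $z_1\cdots z_n-c$. It would therefore divide any $h$ that
vanishes on an open piece of its smooth real zero set. But it has degree
$n$ in $\la_1$, and a $\s$-affine function has degree at most one in
$\la_1$. So no open set carries an essential action, and $B=0$ for every
action.

\end{document}
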